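\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Fooling Functions of Polynomial Threshold Functions\\ via Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao and Zhao gave an explicit \emph{pseudorandom generator} (PRG) that
$\epsilon$-fools every function of $k$ degree-$d$ \emph{polynomial threshold
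functions} (PTFs) over Gaussian space, with stated seed length
$O(k^5d^{11}\epsilon^{-2}\log(kdn/\epsilon))$. We give a short, self-contained
proof of their theorem, in which $k^5d^{11}$ improves to $(kd)^4\log^5(2kd)$.
We show that any random vector matching $O((kd)^4\log^5(2kd)/\epsilon^2)$
Gaussian moments fools these functions. The proof encodes the signs of the
polynomials by squares of rational functions, and bounds each square from below
by a polynomial found by least squares.
\end{abstract}

\section{Introduction}

A pseudorandom generator stretches a short random seed into a long vector that a
given family of tests cannot tell from a truly random one. Running through all
seeds then estimates the acceptance probability of every test
deterministically. Our target distribution is the standard Gaussian on $\R^n$.

\begin{definition}
A random vector $Y\in\R^n$ \emph{$\epsilon$-fools} a function
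$F:\R^n\to\{0,1\}$ if
\[
  |\E F(Y)-\E F(X)|\le\epsilon,\qquad\text{where }X\sim\NN(0,1)^n .
\]
A map $\GG:\{0,1\}^r\to\R^n$ is a PRG with \emph{seed length} $r$ and error
$\epsilon$ for a family of functions if its output on a uniform seed
$\epsilon$-fools each of them.
\end{definition}

Put $\sign(u)=1$ for $u\ge0$ and $\sign(u)=0$ otherwise. A degree-$d$ PTF is a
function $\sign(p(x))$ with $p$ a real polynomial of degree at most $d$. The
tests we study combine several PTFs in an arbitrary way.

\begin{definition}
A \emph{function of $k$ degree-$d$ PTFs} is a function
\[
  F(x)=f\big(\sign(p_1(x)),\dots,\sign(p_k(x))\big),
\]
where $f:\{0,1\}^k\to\{0,1\}$ and $p_1,\dots,p_k$ are polynomials on $\R^n$ of
degree at most $d$.
\end{definition}

Halfspaces, polytopes and solution sets of polynomial inequalities are all of
this form. Yao and Zhao \cite{YZ25} proved that the family has an explicit PRG
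with seed length $\poly(k,d,1/\epsilon)\cdot\log n$. The purpose of this paper
is to give a simpler proof.

\begin{table}[t]
\centering
\caption{PRGs for PTFs and Their Combinations over Gaussian Space}
\label{tbl:related}
\smallskip\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccc}
\hline
Reference & Function family & Seed length\\
\hline
\cite{GOWZ10} & Monotone functions of $k$ halfspaces
  & $O((k\log\frac k\epsilon+\log n)\log\frac k\epsilon)$\\
\cite{CDS19} & Functions of $k$ halfspaces & $O(\log n)+\poly(k,1/\epsilon)$\\
\cite{DKN10} & Intersections of $k$ degree-$2$ PTFs
  & $\poly(k,1/\epsilon)\log n$\\
\cite{OSTK21,KM22} & One degree-$d$ PTF & $\poly(d,1/\epsilon)\log n$\\
\cite{YZ25} & Functions of $k$ degree-$d$ PTFs
  & $O(k^5d^{11}\epsilon^{-2}\log\frac{kdn}\epsilon)$\\
This paper & Functions of $k$ degree-$d$ PTFs
  & $O((kd)^4\log^5(2kd)\,\epsilon^{-2}\log\frac{kdn}\epsilon)$\\
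\hline
\end{tabular}
\end{table}

\subsection{Prior Work}

Table~\ref{tbl:related} lists the most relevant generators. Two methods are
known to give a polynomial dependence on the degree.

The first analyzes Kane's generator \cite{Kan11b}, a normalized sum of many
independent vectors, each with bounded independence. O'Donnell, Servedio, Tan
and Kane \cite{OSTK21} and Kelley and Meka \cite{KM22} treated one PTF, and Yao
and Zhao \cite{YZ25} extended the Kelley--Meka analysis to functions of $k$
PTFs. They multiply $F$ by a mollifier with $kd$ factors, which compare
derivatives of consecutive orders, and replace the summands by Gaussians one at
a time. Each replacement needs a case analysis, hypercontractive moment bounds
and a high-order Taylor expansion. A further argument, based on the
Carbery--Wright inequality, handles discretization.

The second uses moment matching alone. Improving on \cite{DKN10,Kan11a},
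Diakonikolas and Kane \cite{DK26} recently proved that
$\widetilde O(d^2/\epsilon^2)$ moments fool one degree-$d$ PTF, and they sketch
how to remove the logarithms of $1/\epsilon$. Their proof combines finite speed
of propagation for the Ornstein--Uhlenbeck wave equation, simultaneous bounds on
derivatives of all orders, a dyadic decomposition controlled by the
Carbery--Wright inequality, and a random time with compact Fourier support. This
is the work closest to ours in approach. It is stated for $k=1$, where its
dependence on $d$ is better than ours. For functions of halfspaces and for PTFs
of low intrinsic dimension, moment matching is analyzed in \cite{KSV26}.

\subsection{Main Result}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Functions of $k$ degree-$d$ PTFs have an explicit PRG over Gaussian space with
error $\epsilon$ and seed length $O(k^5d^5\epsilon^{-2}\log(kdn/\epsilon))$.
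\end{theorem}

This contains the main theorem of \cite{YZ25} (Theorem 4.2 in the arXiv
version) with the bound as stated there. In particular, no additional power of
$\log(1/\epsilon)$ is hidden. The proof has two components.

\paragraph{(1) Moment matching fools functions of $k$ degree-$d$ PTFs.}
Our starting point is that, for polynomials $A$, $Q$ and $r$ with $Q>0$,
\[
  (A/Q)^2\ \ge\ 2Ar-Q^2r^2 .
\]
The right side is a polynomial, so its expectation is fixed by the moments.
Choose $r$ to minimize the Gaussian expectation of the gap. Then $A-Q^2r$ has
Hermite components in only a few degrees, so a short combination of noise
operators annihilates it. This bounds the gap by a noise sensitivity, which we
estimate using first derivatives only. A partition of unity made of squares
$(A/Q)^2$ then gives the joint distribution of all $k$ signs at once.

\paragraph{(2) Discretization.}
Since only moments matter, we may give each coordinate finitely many possible
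values. Rounding their probabilities changes the vector little in total
variation, so this step uses nothing about PTFs.

\medskip
The argument needs no hybrids, Taylor expansion of a mollifier,
hypercontractivity, Carbery--Wright inequality or wave equation. We use textbook
properties of Hermite polynomials and the noise operator, and prove everything
else. Our generator is a single vector with bounded independence. Thus we
neither use nor reprove the intermediate result of \cite{YZ25} on sums of
independent vectors.

Several ideas are borrowed. The least-squares bound is modeled on the use of
Christoffel functions in the classical moment problem \cite{Akh65}. Rational
substitutes for the sign function go back to \cite{New64,BRS95}. Our partition
of unity is a Calder\'on-type integral over scales, and plays the role of the
dyadic decomposition in \cite{DK26}. Lemma~\ref{lem:proxy} is an averaged form
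of the local hyperconcentration of \cite{OSTK21,KM22}, proved here by a
semigroup computation of a standard kind \cite{BGL14}. Quadrature was used for
discretization by Kane \cite{Kan14b}.

\section{Preliminary}

\paragraph{Basic Notation.}
Throughout, $k,d,n\ge1$ and $0<\epsilon\le1/2$, and $O(\cdot)$ hides absolute
constants. The letters $X,X',G,G'$ denote standard Gaussian vectors in $\R^n$.
We write $\ip gh=\E[g(X)h(X)]$ and $\norm g^2=\ip gg$, and $|\cdot|$ is the
Euclidean norm. A random vector $Y$ \emph{matches $M$ moments} if
$\E r(Y)=\E r(X)$ for every polynomial $r$ of degree at most $M$.

\paragraph{The Gaussian Noise Operator.}
For $t\ge0$, a \emph{$t$-pair} $(X,X')$ consists of jointly Gaussian standard
vectors with cross-covariance $e^{-t}I$. The noise operator is
\[
  U_tg(x)=\E[g(X')\mid X=x]=\E\, g\big(e^{-t}x+\sqrt{1-e^{-2t}}\,G\big).
\]
The following properties are standard \cite[Chapter 11]{OD14}. The operator
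$U_t$ is self-adjoint, satisfies $U_tU_u=U_{t+u}$, and multiplies Hermite
polynomials of degree $j$ by $e^{-jt}$. On polynomials,
$\frac{d}{dt}U_t=-\LL U_t$, where $\LL$ multiplies Hermite polynomials of degree
$j$ by $j$. Integration by parts gives $\ip g{\LL h}=\E[\nabla g\cdot\nabla h]$
when $h$ is a polynomial and $g$ is smooth with $g,\nabla g$ polynomially
bounded. In particular, for every polynomial $H$,
\begin{equation}\label{eq:bernstein}
  \E|\nabla H(X)|^2\le\deg(H)\cdot\E H(X)^2 .
\end{equation}

\paragraph{Low-Degree Polynomials.}
We need two known estimates. The first is from \cite{Kan11c}. The second
originates in \cite{Kan14a}, and appears in this sharp form in \cite{DK26}.
Both are proved in Appendix~\ref{sec:facts}.

\begin{fact}\label{fact:circle}
Let $P$ be a nonzero polynomial of degree at most $m$.
\begin{itemize}
\item[(a)] For a $t$-pair, $\Pr[P(X)P(X')\le0]\le m\sqrt t$.
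\item[(b)] For $\lambda>0$, $\Pr[\,|\nabla P(X)|>\lambda|P(X)|\,]=O(m/\lambda)$.
\end{itemize}
\end{fact}

\paragraph{A Convex Function.}
We measure how far a ratio $e^w$ is from $1$ by
\[
  \psi(w)=e^w-1-w .
\]
This function is convex, has minimum $\psi(0)=0$, and satisfies
\begin{equation}\label{eq:psi}
  (e^{w/2}-1)^2\le\psi(w),\qquad
  \tfrac13\min(1,w^2)\le\psi(-|w|)\le\psi(w).
\end{equation}
The three inequalities follow respectively from $e^{w/2}\ge1+w/2$, from
$e^{-u}\ge1-u+u^2/3$ on $[0,1]$, and from $\sinh u\ge u$ for $u\ge0$.

\section{Fooling the Functions of PTFs via Moment Matching}

This section proves the following theorem.

\begin{theorem}\label{thm:moments}
There is an $M=O\big((kd)^4\log^5(2kd)/\epsilon^2\big)$ such that every random
vector matching $M$ moments $\epsilon$-fools every function of $k$ degree-$d$
PTFs.
\end{theorem}

The proof has three steps.
\begin{itemize}
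\item \textbf{Least squares.} For a rational function $R=A/Q$, we bound
$\E R(X)^2-\E R(Y)^2$ by the mean square error of $Q(X)\phi(X')$ as a prediction
of $R(X)$. Here $X'$ is a slightly noisy copy of $X$, and we may choose $\phi$.
\item \textbf{Local averages.} Our $R$ and $Q$ will be functions of
$p_1,\dots,p_k$. The obvious choice $\phi=R/Q$ is poor, because $Q(X)/Q(X')$ can
be huge when some $p_i(X')$ is nearly zero. We therefore replace $|p_i(X')|$ by
a local average.
\item \textbf{Partition of unity.} We construct rational functions whose squares
form a probability density that records the signs of $p_1,\dots,p_k$.
\end{itemize}
Sections~\ref{sec:ls}--\ref{sec:partition} carry out these steps independently
of one another, and Section~\ref{sec:proof} combines them.

\subsection{Fooling the Square of a Rational Function}\label{sec:ls}

\begin{lemma}\label{lem:ls}
Let $m,D\ge1$ be integers and $\tau=2m\ln(4m+1)/D$. There is a random time
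$t\in[0,\tau]$, whose law depends only on $m$ and $D$, with the following
property. Let $R=A/Q$, where $A$ and $Q$ are polynomials of degree at most $m$
and $Q\ge1$. Let $\phi$ be bounded and measurable, and let $Y$ match $2D+2m$
moments. Then
\[
  \E R(X)^2-\E R(Y)^2\le9\,\E\big(R(X)-Q(X)\phi(X')\big)^2,
\]
where, given $t$, the pair $(X,X')$ is a $t$-pair.
\end{lemma}

\begin{proof}
Let $r$ minimize $\norm{R-Qr}$ among polynomials of degree at most $D$, and put
$\Delta=R-Qr$. The function $R^2-\Delta^2=2Ar-Q^2r^2$ is a polynomial of degree
at most $2D+2m$, so
\[
  \E R(Y)^2\ge\E\big[R(Y)^2-\Delta(Y)^2\big]=\E R(X)^2-\norm\Delta^2 .
\]
It remains to bound $\norm\Delta^2$. By the choice of $r$, the polynomial
$Q\Delta=A-Q^2r$ is orthogonal to all polynomials of degree at most $D$. Its
Hermite expansion therefore contains only the degrees $D+1,\dots,D+2m$. With
$\eta=\tau/(2m)$, it is annihilated by the self-adjoint operator
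\[
  T=\prod_{j=D+1}^{D+2m}\frac{U_\eta-e^{-j\eta}}{1-e^{-j\eta}}
   =\sum_{l=0}^{2m}c_l\,U_{l\eta}.
\]
Here $\sum_lc_l=1$. Since $e^{-j\eta}\le1/(4m+1)$ in each factor, we also have
$\sum_l|c_l|\le(1+\frac1{2m})^{2m}\le3$.

Now $\ip\Delta{Qr}=0$ and $\ip\Delta{Q\,T\phi}=\ip{T(Q\Delta)}\phi=0$, so
$\norm\Delta^2=\ip\Delta{R-Q\,T\phi}$. By Cauchy--Schwarz,
\[
  \norm\Delta\le\norm{R-Q\,T\phi}\le\sum_l|c_l|\,\norm{R-Q\,U_{l\eta}\phi}.
\]
Let $t=l\eta$ with probability proportional to $|c_l|$. Applying Jensen's
inequality twice,
\[
  \norm\Delta^2\le9\,\E_t\norm{R-Q\,U_t\phi}^2
  \le9\,\E\big(R(X)-Q(X)\phi(X')\big)^2 .\qedhere
\]
\end{proof}

\subsection{Predicting a Polynomial by a Local Average}\label{sec:proxy}

The next lemma gives a single function of $X'$ that predicts $P(X)^2$ in ratio
at all times $t\le\tau$.

\begin{lemma}\label{lem:proxy}
Let $P$ be a nonzero polynomial of degree at most $m$, let $\tau>0$, and let
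$S=\sqrt{U_\tau(P^4)}$. Then $S>0$ everywhere, and for every $t$-pair with
$0\le t\le\tau$,
\[
  \E\,\psi\Big(\ln\frac{P(X)^2}{S(X')}\Big)=O\big(m^{3/2}\sqrt\tau\big).
\]
\end{lemma}

\begin{proof}
Put $W_u=U_u(P^4)$, a polynomial of degree at most $4m$. For $u>0$,
\[
  W_u(x)=\E H(G)^2,\qquad\text{where }
  H(g)=P\big(e^{-u}x+\sqrt{1-e^{-2u}}\,g\big)^2 .
\]
The top-degree Hermite component of $H$ is $(1-e^{-2u})^{\deg P}$ times that of
$P^2$, whatever $x$ is. So $W_u$ has a positive lower bound that is uniform in
$x$ and locally uniform in $u>0$. In particular $S>0$. Write
$w=\ln(P(X)^2/S(X'))$. It suffices to show that $\E e^w\le1$ and
$-\E w\le O(m^{3/2}\sqrt\tau)$.

\medskip\noindent\textbf{Bounding $\E e^w$.}
We can realize the $t$-pair as
\[
  X=e^{-\tau/2}Z+\sqrt{1-e^{-\tau}}\,G,\qquad
  X'=e^{-\tau/2}Z+\sqrt{1-e^{-\tau}}\,G',
\]
where $G,G'$ have correlation $(e^{-t}-e^{-\tau})/(1-e^{-\tau})\in[0,1]$ and $Z$
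is an independent standard Gaussian vector. Both $(X,Z)$ and $(Z,X')$ are
$\tau/2$-pairs. By Cauchy--Schwarz,
\[
  (\E e^w)^2\le\E\frac{W_0(X)}{W_{\tau/2}(Z)}\cdot
  \E\frac{W_{\tau/2}(Z)}{W_\tau(X')}=1,
\]
because each denominator is a conditional expectation of its numerator.

\medskip\noindent\textbf{Bounding $-\E w$.}
Differentiating $W_u(x)=\E H(G)^2$ in $x$, and then using Cauchy--Schwarz and
\eqref{eq:bernstein} with $\deg H\le2m$, we get
\[
  |\nabla W_u(x)|=\frac{2\,|\E[H(G)\nabla H(G)]|}{\sqrt{e^{2u}-1}}
  \le2\sqrt{m/u}\;W_u(x).
\]
Combining this with Fact~\ref{fact:circle}(b) for $W_u$ gives
\[
  \frac{d}{du}\E\ln W_u=-\E\frac{\LL W_u}{W_u}=\E\frac{|\nabla W_u|^2}{W_u^2}
  \le\int_0^{2\sqrt{m/u}}2\lambda\cdot O\Big(\frac m\lambda\Big)\,d\lambda
  =O\Big(\frac{m^{3/2}}{\sqrt u}\Big).
\]
The lower bound on $W_u$ justifies the differentiation and the integration by
parts. Since $\E W_u$ is constant, Fatou's lemma for $W_u-\ln W_u\ge0$ shows
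that $\E\ln W_0\ge\limsup_{u\to0}\E\ln W_u$. Integrating over $u\in(0,\tau]$
thus yields
\[
  -\E w=\tfrac12\big(\E\ln W_\tau-\E\ln W_0\big)
  \le O\big(m^{3/2}\sqrt\tau\big).\qedhere
\]
\end{proof}

\subsection{A Rational Partition of Unity}\label{sec:partition}

For an integer $\ell\ge1$, define
\[
  c(u)=\frac u{1+u^2},\qquad \omega(u)=\kappa\,c(u)\,(1+c(u))^{\ell-1},
\]
where $\kappa>0$ makes $\omega(u)^2/|u|$ a probability density on $\R$. The
function $\omega$ has the sign of $u$. Since $|uc'(u)|\le|c(u)|\le1+c(u)$,
\begin{equation}\label{eq:loglip}
  |u\,\omega'(u)|\le\ell\,|\omega(u)| .
\end{equation}
Let $\beta$ be the mass that this density puts on $u<0$. There $0<1+c\le1$, so
$\beta\le\kappa^2\int_0^\infty c(u)^2\,du/u=\kappa^2/2$. On $[1,2]$ we have
$c\ge2/5$, so $\kappa^2=O((5/7)^{2\ell})$. We can therefore fix
$\ell=O(\log(2k))$ such that $\beta\le1/(4k)$.

For $s,v\in\R^k$, set
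\[
  R_s(v)=\prod_{i=1}^k\omega(s_iv_i),\qquad
  Q_s(v)=\prod_{i=1}^k(1+s_i^2v_i^2)^\ell,\qquad
  d\mu(s)=\prod_{i=1}^k\frac{ds_i}{|s_i|}.
\]
Both $Q_s$ and $Q_sR_s$ are polynomials in $v$ of degree at most $2k\ell$. If
some $v_i$ is zero, then $R_s(v)=0$. Otherwise, substituting $u_i=s_iv_i$ shows
that \emph{$R_s(v)^2\,d\mu(s)$ is a probability measure, under which the signs
of $s$ are those of $v$, each flipped independently with probability $\beta$.}

We now bound the prediction error of Lemma~\ref{lem:ls} when $R_s/Q_s$ is
evaluated at an estimate $a$ of $v$.

\begin{lemma}\label{lem:compare}
Let $v,a\in\R^k$ have nonzero coordinates. Put $w_i=4k\ell\ln|v_i/a_i|$ and
$\Psi=\frac1k\sum_i\psi(w_i)$. Then
\[
  \int\Big(R_s(v)-Q_s(v)\frac{R_s(a)}{Q_s(a)}\Big)^2d\mu(s)
  \le26\,\Psi+8\cdot\mathbf 1[\,v_ia_i<0\text{ for some }i\,].
\]
\end{lemma}

\begin{proof}
The left side is at most $2I_1+2I_2$, where
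\[
  I_1=\int\big(R_s(v)-R_s(a)\big)^2d\mu(s),\qquad
  I_2=\int\Big(\frac{Q_s(v)}{Q_s(a)}-1\Big)^2R_s(a)^2\,d\mu(s).
\]

We always have $I_1\le4$. Suppose that $v_ia_i>0$ for all $i$, and let
$\bar w=\frac1k\sum_i|w_i|$. By \eqref{eq:loglip},
$|\ln(R_s(v)/R_s(a))|\le\ell\sum_i|\ln(v_i/a_i)|\le\bar w$. If $\bar w\le1$,
this gives $|R_s(v)-R_s(a)|\le2\bar w\,|R_s(a)|$. Hence, by \eqref{eq:psi} and
convexity,
\[
  I_1\le4\min(1,\bar w^2)\le12\,\psi(-\bar w)\le12\,\Psi .
\]

For $I_2$, note that $(1+s_i^2v_i^2)/(1+s_i^2a_i^2)$ lies between $1$ and
$v_i^2/a_i^2$. So $2\ln(Q_s(v)/Q_s(a))=\frac1k\sum_iw_i'$, with each $w_i'$
between $0$ and $w_i$. By \eqref{eq:psi} and convexity again,
\[
  \Big(\frac{Q_s(v)}{Q_s(a)}-1\Big)^2\le\psi\Big(\frac1k\sum_iw_i'\Big)\le\Psi
\]
for every $s$. Thus $I_2\le\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}\label{sec:proof}

\begin{proof}
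Let $F$ be defined by $p=(p_1,\dots,p_k)$. A polynomial that is identically zero
can be replaced by $1$, so we assume there is none. Set $m=2k\ell d$, and let
$Y$ match $M=2D+2m$ moments, with $D$ chosen below. Take $\tau$, $t$ and
$(X,X')$ from Lemma~\ref{lem:ls}.

\medskip\noindent\textbf{Comparing the densities.}
Let $S_i$ be given by Lemma~\ref{lem:proxy} for $P_i=p_i^{2k\ell}$. Define
$a_i(x)=\pm S_i(x)^{1/(4k\ell)}$, with the plus sign exactly when $p_i(x)\ge0$.
For each $s$, apply Lemma~\ref{lem:ls} with
\[
  R(x)=R_s(p(x)),\qquad Q(x)=Q_s(p(x)),\qquad
  \phi(x)=\frac{R_s(a(x))}{Q_s(a(x))}.
\]
Integrate the resulting bounds over $s$, and use Lemma~\ref{lem:compare} with
$v=p(X)$ and $a=a(X')$. With these values $w_i=\ln(P_i(X)^2/S_i(X'))$, so
Lemma~\ref{lem:proxy} gives $\E\Psi=O(m^{3/2}\sqrt\tau)$. By
Fact~\ref{fact:circle}(a), the indicator has expectation at most $kd\sqrt\tau$.
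Writing $u_+=\max(u,0)$, we conclude that
\begin{equation}\label{eq:gamma}
  \Gamma:=\int\Big(\E R_s(p(X))^2-\E R_s(p(Y))^2\Big)_+d\mu(s)
  =O\big(m^{3/2}\sqrt\tau\big)=O\Big(m^2\sqrt{\tfrac{\log m}D}\Big).
\end{equation}

\medskip\noindent\textbf{Recovering the signs.}
For $b\in\{\pm1\}^k$, let $\pi_Y(b)=\Pr[b_ip_i(Y)>0\text{ for all }i]$. Define
$\pi_X$ in the same way, and put $\delta=\pi_X-\pi_Y$. Let $K$ be the stochastic
matrix that flips each of $k$ signs independently with probability $\beta$. By
Section~\ref{sec:partition},
\[
  (K\pi_Y)(b)=\int_{\{s\,:\,b_is_i>0\ \forall i\}}\E R_s(p(Y))^2\,d\mu(s),
\]
and likewise for $X$. So the positive entries of $K\delta$ sum to at most
$\Gamma$. The sum of all its entries is nonnegative, because $\pi_X$ has mass
$1$ and $\pi_Y$ has mass at most $1$. Hence $\norm{K\delta}_1\le2\Gamma$.

The probability of flipping no sign is at least $1-k\beta\ge3/4$. So
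$K=\frac34I+\frac14K'$ with $K'$ stochastic, and
$\norm{K\delta}_1\ge\frac12\norm\delta_1$. Since $F\in\{0,1\}$ is constant on
each of the sets $\{x:b_ip_i(x)>0\ \forall i\}$,
\[
  \E F(X)-\E F(Y)\le\norm\delta_1\le4\Gamma .
\]
The same holds for $1-F$, so $|\E F(X)-\E F(Y)|\le4\Gamma$. By
\eqref{eq:gamma}, this is at most $\epsilon$ for
$D=\lceil Cm^4\log m/\epsilon^2\rceil$ with $C$ a large absolute constant.
Finally, $m=O(kd\log(2k))$ gives the stated bound on $M$.
\end{proof}

\section{Discretization}

It remains to sample, approximately and from few random bits, a vector that
matches $M$ moments. We use Gauss--Hermite quadrature
\cite[Section 3.4]{Sze75}. Let $h_0,h_1,\dots$ be the orthonormal Hermite
polynomials on $\R$, and let $\xi_1<\dots<\xi_M$ be the roots of $h_M$. Then the
weights $1/\sum_{j<M}h_j(\xi_i)^2$ define a probability distribution $\nu$ on
these roots whose first $2M-1$ moments are those of $\NN(0,1)$. The roots and
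weights can be computed to $B$ bits in time $\poly(M,B)$.

As in \cite{YZ25}, the generator has real outputs. Each coordinate will be one
of the numbers $\xi_i$, and its index $i$ is computed exactly.

\begin{lemma}\label{lem:discrete}
Let $M\ge1$ and $B=\lceil\log_2(4nM/\epsilon)\rceil$. There is a map
$\GG:\{0,1\}^{MB}\to\{\xi_1,\dots,\xi_M\}^n$, computable in time $\poly(n,M,B)$,
whose output on a uniform seed is within total variation distance $\epsilon$ of
a random vector matching $M$ moments.
\end{lemma}

\begin{proof}
Read the seed as a polynomial of degree less than $M$ over $\mathbb F_{2^B}$,
and evaluate it at $n$ distinct points. Viewed as binary fractions, the values
$u_1,\dots,u_n$ are $M$-wise independent and uniform on the multiples of
$2^{-B}$ in $[0,1)$. For $1\le i<M$, let $\gamma_i=\nu(\{\xi_1,\dots,\xi_i\})$,
and compute a rational $\tilde\gamma_i$ within $2^{-B}$ of $\gamma_i$. The $j$-th
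output coordinate is
\[
  Z_j=\xi_{1+\#\{i\,:\,\tilde\gamma_i\le u_j\}} .
\]

For the analysis, add to each $u_j$ an independent uniform element of
$[0,2^{-B})$. The resulting $u_j'$ are $M$-wise independent and uniform on
$[0,1)$. So the variables $Y_j=\xi_{1+\#\{i\,:\,\gamma_i\le u_j'\}}$ are $M$-wise
independent with law $\nu$. A monomial of degree at most $M$ involves at most
$M$ coordinates, and hence $Y$ matches $M$ moments. If $Y_j\ne Z_j$, then $u_j'$
is within $2\cdot2^{-B}$ of some $\gamma_i$. A union bound gives
$\Pr[Y\ne Z]\le4nM2^{-B}\le\epsilon$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an explicit PRG that $\epsilon$-fools every function of $k$ degree-$d$
PTFs over $\NN(0,1)^n$, with seed length
\[
  O\Big(\frac{(kd)^4\log^5(2kd)}{\epsilon^2}\log\frac{kdn}\epsilon\Big)
  \ \le\ O\Big(\frac{k^5d^5}{\epsilon^2}\log\frac{kdn}\epsilon\Big).
\]
\end{theorem}

\begin{proof}
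Apply Theorem~\ref{thm:moments} and then Lemma~\ref{lem:discrete}, each with
error $\epsilon/2$. The seed length is $MB$, where $B=O(\log(kdn/\epsilon))$.
\end{proof}

\begin{thebibliography}{GOWZ10}
\small

\bibitem[Akh65]{Akh65}
N.~I. Akhiezer. \emph{The Classical Moment Problem and Some Related Questions in
Analysis}. Oliver and Boyd, 1965.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov
Diffusion Operators}. Springer, 2014.

\bibitem[BRS95]{BRS95}
R.~Beigel, N.~Reingold, and D.~Spielman. PP is closed under intersection.
\emph{J. Comput. Syst. Sci.}, 50, 1995.

\bibitem[CDS19]{CDS19}
E.~Chattopadhyay, A.~De, and R.~A. Servedio. Simple and efficient pseudorandom
generators from Gaussian processes. In \emph{CCC}, 2019.

\bibitem[DK26]{DK26}
I.~Diakonikolas and D.~M. Kane. Near-optimal independence for fooling Gaussian
PTFs. arXiv:2612.47788, 2026.

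\bibitem[DKN10]{DKN10}
I.~Diakonikolas, D.~M. Kane, and J.~Nelson. Bounded independence fools degree-2
threshold functions. In \emph{FOCS}, 2010.

\bibitem[GOWZ10]{GOWZ10}
P.~Gopalan, R.~O'Donnell, Y.~Wu, and D.~Zuckerman. Fooling functions of
halfspaces under product distributions. In \emph{CCC}, 2010.

\bibitem[Kan11a]{Kan11a}
D.~M. Kane. $k$-independent Gaussians fool polynomial threshold functions. In
\emph{CCC}, 2011.

\bibitem[Kan11b]{Kan11b}
D.~M. Kane. A small PRG for polynomial threshold functions of Gaussians. In
\emph{FOCS}, 2011.

\bibitem[Kan11c]{Kan11c}
D.~M. Kane. The Gaussian surface area and noise sensitivity of degree-$d$
polynomial threshold functions. \emph{Computational Complexity}, 20, 2011.

\bibitem[Kan14a]{Kan14a}
D.~M. Kane. The correct exponent for the Gotsman--Linial conjecture.
\emph{Computational Complexity}, 23, 2014.

\bibitem[Kan14b]{Kan14b}
D.~M. Kane. A pseudorandom generator for polynomial threshold functions of
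Gaussian with subpolynomial seed length. In \emph{CCC}, 2014.

\bibitem[KM22]{KM22}
Z.~Kelley and R.~Meka. Random restrictions and PRGs for PTFs in Gaussian space.
In \emph{CCC}, 2022.

\bibitem[KSV26]{KSV26}
A.~R. Klivans, K.~Stavropoulos, and A.~Vasilyan. Sandwiching polynomials for
geometric concepts with low intrinsic dimension. arXiv:2602.24178, 2026.

\bibitem[New64]{New64}
D.~J. Newman. Rational approximation to $|x|$. \emph{Michigan Math. J.}, 11,
1964.

\bibitem[O'D14]{OD14}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press,
2014.

\bibitem[OSTK21]{OSTK21}
R.~O'Donnell, R.~A. Servedio, and L.-Y. Tan, with an appendix by D.~M. Kane.
Fooling Gaussian PTFs via local hyperconcentration. arXiv:2103.07809, 2021.

\bibitem[Sze75]{Sze75}
G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society,
fourth edition, 1975.

\bibitem[YZ25]{YZ25}
P.~Yao and M.~Zhao. A pseudorandom generator for functions of low-degree
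polynomial threshold functions. In \emph{ICALP}, 2025. arXiv:2504.10904.

\end{thebibliography}

\appendix
\section{Facts about Low-Degree Polynomials}\label{sec:facts}

The argument for part (a) is Kane's \cite{Kan11c}. For part (b) we follow the
first step in the proof of \cite[Lemma 7]{DK26}.

\begin{proof}[Proof of Fact~\ref{fact:circle}]
Let $G,G'$ be independent, and put $X_\theta=G\cos\theta+G'\sin\theta$. Almost
surely, $g(\theta)=P(X_\theta)$ is a nonzero trigonometric polynomial of degree
at most $m$. Take $\theta$ uniform on the circle, independently of $G,G'$.

(a) Choose $\alpha\in[0,\pi/2)$ with $\cos\alpha=e^{-t}$. Then
$(X_\theta,X_{\theta+\alpha})$ is a $t$-pair, and $\alpha\le\sqrt{2t}$ because
$\cos\alpha\le e^{-\alpha^2/2}$. If $g(\theta)g(\theta+\alpha)\le0$, the arc
$[\theta,\theta+\alpha]$ contains one of the at most $2m$ zeros of $g$. This has
probability at most $m\alpha/\pi\le m\sqrt t$.

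(b) Fix $G,G'$. Factor $e^{\mathrm im\theta}g(\theta)$ as a polynomial in
$z=e^{\mathrm i\theta}$, using $|z-\zeta|=|1-\bar\zeta z|$ for roots $\zeta$
inside the unit disk. This gives $|g(\theta)|=C\prod_{j=1}^N|1-a_jz|$ with $C>0$,
$N\le2m$ and $|a_j|\le1$. Away from the zeros of $g$, logarithmic
differentiation gives
\[
  \frac{g'(\theta)}{g(\theta)}=\operatorname{Im}J(e^{\mathrm i\theta}),\qquad
  \text{where }J(z)=\sum_{j=1}^N\frac1{1-a_jz}.
\]
In the unit disk $\operatorname{Re}J\ge0$. So the harmonic function
$\operatorname{Re}\frac J{\lambda+J}$ takes values in $[0,1]$, and it is at
least $1/2$ wherever $|J|\ge\lambda$. Its average over the unit circle equals
its value $N/(\lambda+N)$ at the origin. By Markov's inequality,
\[
  \Pr\big[\,|g'(\theta)|>\lambda|g(\theta)|\,\big]\le4m/\lambda .
\]
Now let $G,G'$ be random again. The vectors $X_\theta$ and
$\frac d{d\theta}X_\theta$ are independent standard Gaussians. Given $X_\theta$,
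the derivative $g'(\theta)$ is therefore a centered normal variable with
standard deviation $|\nabla P(X_\theta)|$, and
$|g'(\theta)|\ge|\nabla P(X_\theta)|$ with probability at least $0.3$. Hence
$\Pr[\,|\nabla P(X)|>\lambda|P(X)|\,]\le14m/\lambda$.
\end{proof}

\end{document}
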